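\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\hSk}{\widehat{\mathrm{Sk}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
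\newtheorem{remark}[theorem]{Remark}

\title{Skein-valued mirror curves for all toric Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To any smooth semi-projective toric Calabi--Yau threefold we attach an equation in the HOMFLYPT skein of the torus. It has one explicit term for each boundary lattice point of the toric polygon, and one auxiliary unknown for each compact surface. We prove that the topological vertex partition function of any collection of inner and outer Aganagic--Vafa branes solves it, and that the solution is unique up to scale exactly when every cycle of the toric graph carries a brane. In particular, the equation determines the open and closed partition functions in all genera.
\end{abstract}

\maketitle

\section{Introduction}

The all-genus curve counts of a toric Calabi--Yau threefold can be assembled from the topological vertex \cite{AKMV,ORV,LLLZ,MOOP}, or computed from the mirror curve by topological recursion \cite{BKMP,EO,FLZ,FLYZ}. They are also expected to obey a linear equation which quantizes the mirror curve \cite{ADKMV}. This last description is the least understood once the mirror curve has positive genus, that is, once the threefold contains a compact surface.

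Skein-valued curve counting \cite{ES1} places the expected equation in the HOMFLYPT skein of the torus at infinity of a brane. Such equations were found for the simplest toric branes in \cite{ES2}, for three branes in $\bC^3$ in \cite{ELS} (see also \cite{GuL}), and for one outer brane in a strip geometry by Hu and Shende \cite{HS}. Hu and Shende solve their equation for the brane at the end of the strip and match the solution with the vertex. For the other legs they derive the equation without solving it. In the presence of a compact surface their method meets Reeb orbits of index zero, and they leave this case open \cite[Section 4.5]{HS}. The closest result we know in positive genus is due to Guo and Zhang \cite{GZ}, who prove a rank one difference equation for local toric surfaces with an outer brane. It concerns a non-perturbative wave function at a special value of its parameter.

In this article $X$ is any smooth semi-projective toric Calabi--Yau threefold, with any finite collection of Aganagic--Vafa branes, inner or outer. Let $\Delta$ be the toric polygon, and choose paths $\gamma_m$ from a point of $\Delta$ to its lattice points $m$. They project to arcs in $\bR^2/\bZ^2$. Our equation is
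\begin{equation}\label{eq:main}
\sum_{m\in\partial\Delta} c_m\,\gamma_m\, Z\;+\sum_{m\in\Delta^\circ}\gamma_m\, Z_m\;=\;0 ,
\end{equation}
where the sums run over boundary and interior lattice points. The $c_m$ are the boundary coefficients of the mirror curve, and the $Z_m$ are auxiliary unknowns. For a strip, \eqref{eq:main} is the equation of \cite{HS}.

We first solve \eqref{eq:main} in a tensor product of Fock modules which depends only on the boundary of $\Delta$ (Theorem \ref{thm:vacuum}). It follows that the vertex partition function $Z$ is a solution for every $X$ and every collection of branes (Theorem \ref{thm:existence}). We then show that the solution $(Z,(Z_m))$ is unique up to scale if and only if every cycle of the toric graph carries a brane (Theorem \ref{thm:uniqueness}). Branes can always be added and afterwards erased, so \eqref{eq:main} determines every open partition function of $X$, and the closed one as well (Corollary \ref{cor:all}).

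Several ingredients come from elsewhere. The symmetry of the vertex that we use is known \cite{AFS,DP,ELS}. Links in the torus attached to paths in the plane were studied in \cite{GaL}. Lemma \ref{lem:sector} is a skein version of the formula for Stokes matrices as sums over convex polygons \cite{GMW,KSS}; for their behavior under products compare \cite{KS}. Theorem \ref{thm:vacuum} is close in spirit to the construction of $qq$-characters from brane webs \cite{Nek,BFHMZ,HJ}.

We work at $a=1$, as do the geometric results of \cite{HS}. Our partition functions are those of the topological vertex; for no branes or outer branes these are Gromov--Witten partition functions by \cite{LLLZ,MOOP}. We do not derive \eqref{eq:main} from moduli of holomorphic curves at infinity. Consequences for the counts of \cite{ES1} are therefore drawn only for strips, where \cite{HS} supplies that derivation.

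\setcounter{tocdepth}{1}
\tableofcontents

\section{A skein identity for lattice polygons}

\subsection{Skeins of the torus and the solid torus}\label{ssec:skeins}

Put $\Bbbk=\bC(q^{1/2})$, $\{j\}=q^{j/2}-q^{-j/2}$ and $z=\{1\}$. For an oriented 3-manifold $Y$, the skein $\Sk(Y)$ at $a=1$ is the $\Bbbk$-span of oriented links in $Y$, including the empty link $\emptyset$, modulo the crossing relation $K_+-K_-=zK_0$ and the vanishing of any link with a split unknot. Framings play no role.

Let $L$ be a solid torus, presented as a thickened annulus. For $j>0$ let $A_j$ be the closure of the braid $\sigma_{j-1}\cdots\sigma_1$, and let $A_{-j}$ be its reverse. Then $\Sk(L)$ is the polynomial algebra on the $A_j$, $j\ne0$, and every link is a polynomial in them with coefficients in $\bZ[z]$ \cite{Tur}. The power sums $p_j$ are another set of generators, related to these by \cite{Mor1,Mor2}
\begin{equation}\label{eq:powersums}
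1+z\sum_{j>0}A_{\pm j}t^j=\exp\sum_{j>0}\frac{\{j\}}{j}p_{\pm j}t^j .
\end{equation}

Let $T^2=\bR^2/\bZ^2$. In the algebra $\Sk(T^2)=\Sk(T^2\times[0,1])$, the product $fg$ places $f$ above $g$. For primitive $v\in\bZ^2$ and $j>0$, let $P_{jv}$ be $p_j$ placed along the simple closed curve of class $v$. By the main theorem of \cite{MS}, $\Sk(T^2)$ is presented by the generators $P_m$, $m\neq0$, and the relations
\begin{equation}\label{eq:MS}
[P_m,P_{m'}]=\{\det(m,m')\}P_{m+m'}.
\end{equation}
Thus it is the enveloping algebra of a Lie algebra, which is generated by $P_{(\pm1,0)}$ and $P_{(0,\pm1)}$. In particular modules can be tensored, with $P_m$ acting as $P_m\otimes1+1\otimes P_m$. They can also be twisted by a character $\zeta$ of $\bZ^2$, replacing $P_m$ by $\zeta^mP_m$.

If $\partial L=T^2$, then $\Sk(L)$ is a $\Sk(T^2)$-module generated by $\emptyset$. Here higher means further out, and (meridian, longitude) is a positive basis. On the trivial module $\Bbbk$ every nonempty link acts by zero. The map $\varepsilon:\Sk(L)\to\Bbbk$ which sends $\emptyset$ to $1$ and all other links to $0$ is a module map.

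\subsection{Paths}

A \emph{path} is an oriented path in $\bR^2$ which avoids $\bZ^2$ except possibly at its ends, up to homotopy through such paths. Suppose both ends of $\gamma$ are lattice points. Project $\gamma$ to $T^2$, lift it to $T^2\times[0,1]$ with decreasing height, and close it up by a vertical segment over $0$. This gives a knot $[\gamma]\in\Sk(T^2)$. A small loop gives the unknot, which is zero.

Suppose $\gamma^+$ and $\gamma^-$ agree, except that $\gamma^+$ passes to the right of a lattice point $o$ and $\gamma^-$ to its left. Let $\gamma'$ and $\gamma''$ be the parts before and after $o$. The two knots differ by a crossing with the vertical segment. Smoothing that crossing leaves $[\gamma']$ above $[\gamma'']$, so
\begin{equation}\label{eq:cross}
[\gamma^+]-[\gamma^-]=z\,[\gamma'][\gamma''].
\end{equation}

Let $V$ be a $\Sk(T^2)$-module and $p\notin\bZ^2$. A \emph{chain at $p$} is a finite formal sum $w=\sum\gamma f_\gamma$, where $\gamma$ runs from $p$ to a lattice point and $f_\gamma\in V$. Its \emph{closure} along a path $\delta$ from a lattice point to $p$ is
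\[
\langle\delta,w\rangle=\sum[\delta\gamma]f_\gamma\in V .
\]
We regard two chains as equal if all their closures agree. Prefixing a path transports chains invertibly from one base point to another, and \eqref{eq:cross} gives $\gamma^+f-\gamma^-f=z\gamma'([\gamma'']f)$.

When $V=\Sk(L)$, a chain also defines an element of the relative skein $\Sk(L;p,0)$ with two boundary points: the arc follows $\gamma$, descending through a collar of $\partial L$, and then exits vertically. This is the setting of \cite{HS}.

\begin{lemma}\label{lem:solid}
Let $V=\Sk(L)$, where $L$ has meridian $d\in\bZ^2$.
\begin{enumerate}
\item A chain $w$ is zero if and only if it vanishes in $\Sk(L;p,0)$. If $w\neq0$, then $\langle\delta,w\rangle\neq0$ whenever $\delta$ starts sufficiently far from the line $\bR d$.
\item Let $\gamma_0,\gamma_1$ be the segments from the midpoint of $[m,m+d]$ to its two ends. Then $\gamma_0f_0=\gamma_1f_1$ if and only if $f_0=f_1\in\Bbbk\cdot\emptyset$.
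\end{enumerate}
\end{lemma}

\begin{proof}
Take $d=(1,0)$ and $p=(\frac12,0)$. For $i=0,1$ define $\iota_i:\Sk(L)[x^{\pm1}]\to\Sk(L;p,0)$ by $\iota_i(x^jf)=\gamma f$, where $\gamma$ is the segment from $p$ to $(i,j)$. In the annulus, these maps place an arc of winding $j$ on one or the other side of $f$. They are algebra maps to the skein of the annulus with a marked point on each boundary circle. Morton's commutator formula \cite{Mor1,Mor2} says that $\iota_1(p_j)-\iota_0(p_j)=\{j\}\iota_0(x^j)$ for $j>0$, and turning the annulus over gives the same for $j<0$. So $\iota_1=\iota_0\circ\sigma$ for the automorphism
\[
\sigma(x)=x,\qquad \sigma(p_j)=p_j+\{j\}x^j .
\]

In particular, consider the span of those $\gamma f$ for which $\gamma$ stays between two adjacent columns of the lattice. It is already spanned by the paths ending on either one of the two columns. Transport across a column preserves these spans: use paths ending on that column, and slide the crossing point to the endpoint by \eqref{eq:cross}. Hence the class of any chain $w$ at $p$ has the form $\iota_0(g)$, with $g=\sum_j x^jg_j$.

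Suppose $g\neq0$. Rescale it so that, as a polynomial in $x^{\pm1}$ and the $A_j$, it is regular and nonzero at $q^{1/2}=1$. There crossings can be changed freely. So if $\delta$ starts at height $j_0$, then $\langle\delta,w\rangle$ specializes to $\sum_jA_{j-j_0}g_j$. For large $|j_0|$ the variables $A_{j-j_0}$ do not occur in $g$, and this sum is nonzero. This proves (1), and shows that $\iota_0$ is injective.

The equation in (2) now reads $f_0=\sigma f_1$. Let $f$ be the part of $f_1$ of top polynomial degree in the $p_j$. Comparing terms of degree one less shows that $\sum_j\{j\}x^j\partial f/\partial p_j$ does not depend on $x$. So $f_1$ is constant, and $f_0=f_1$. The converse is clear.
\end{proof}

\subsection{Sectors}

We use formal monomials $\chi^m$, $m\in\bZ^2$, and write $a(m)$ for the coefficient of $\chi^m$ in a series $a$. Directions in the plane are identified with angles.

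For primitive $v$, let $A^+_{jv}$ (respectively $A^-_{jv}$) be the knot of the straight path from $0$ to $jv$ which passes to the right (respectively left) of the intermediate lattice points. Then $A^+_{jv}$ is $A_j$ placed along $v$. More generally, let $\gamma^\pm_k$ be a path which approaches a lattice point $m_0$ and continues to $m_0+kv$, passing to the right or left of $m_0,\dots,m_0+(k-1)v$. Applying \eqref{eq:cross} at these points in turn gives
\begin{equation}\label{eq:line}
\gamma_k^+f=\gamma_k^-f+z\sum_{0\le l<k}\gamma_l^-\bigl(A^+_{(k-l)v}f\bigr).
\end{equation}
By \eqref{eq:powersums} and \eqref{eq:line},
\begin{equation}\label{eq:Sv}
\sS_v:=\exp\sum_{j>0}\frac{\{j\}}{j}P_{jv}\chi^{-jv}
\qquad\text{satisfies}\qquad
\sS_v^{\pm1}=1\pm z\sum_{j>0}A^\pm_{jv}\chi^{-jv}.
\end{equation}

For an open sector $\Sigma=(\theta,\theta')$ of angle less than $\pi$, let $\sS_\Sigma$ be the product of the $\sS_v$ over primitive $v\in\Sigma$, with angles increasing from left to right. Each coefficient involves finitely many factors. By the exponential formula, \emph{the action of $\sS_\Sigma$ on a tensor product is the product of its actions on the factors}.

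For $m\in\Sigma$, let $\beta_m^+$ and $\beta_m^-$ be the paths from $0$ to $m$ running just inside the right and left boundaries of the open parallelogram $\Sigma\cap(m-\Sigma)$.

\begin{lemma}\label{lem:sector}
$\displaystyle \sS_\Sigma^{\pm1}=1\pm z\sum_{m\in\Sigma}[\beta_m^\pm]\chi^{-m}$.
\end{lemma}

\begin{proof}
Consider polygonal lines $C$ with lattice vertices whose edges have strictly increasing directions in $\Sigma$. Let $\mathrm{wt}(C)$ be the ordered product of $zA^+_e$ over the edge vectors $e$, and let $\beta_C$ run just to the right of $C$. We claim that
\[
z[\beta_C]=\sum_{C'}\mathrm{wt}(C'),
\]
summed over the lines $C'$ with the same ends which lie in the convex hull of $C$.

This is clear if $C$ is a segment. Otherwise let $o$ be a corner, dividing $C$ into $C_1$ and $C_2$. Let $C_0$ bound the convex hull of the lattice points other than $o$ in the hull of $C$. By \eqref{eq:cross}, $z[\beta_C]=z[\beta_{C_0}]+z[\beta_{C_1}]\cdot z[\beta_{C_2}]$. The lines $C'$ avoiding $o$ are those counted for $C_0$. The lines through $o$ are the concatenations of one counted for $C_1$ and one counted for $C_2$. The claim follows by induction on the number of lattice points in the hull.

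Taking for $C$ the outermost line from $0$ to $m$ gives the formula for $\sS_\Sigma$. For the inverse, exchange right with left and $z$ with $-z$.
\end{proof}

\subsection{Fock modules}\label{ssec:fock}

Let $\Lambda$ be the ring of symmetric functions over a field $\bK\supset\Bbbk$. Write $c(\square)$ for the content of a box, and let $\kappa$ act on the Schur function $s_\lambda$ by $\kappa_\lambda=2\sum_{\square\in\lambda}c(\square)$. For $j>0$ put $D_{0,j}=p_j$ and $D_{0,-j}=j\,\partial/\partial p_j$. For $i,j\neq0$ put
\[
D_{i,j}=q^{i\kappa/2j}D_{0,j}\,q^{-i\kappa/2j},\qquad
D_{i,0}\,s_\lambda=\Bigl(\frac1{\{i\}}+\{i\}\sum_{\square\in\lambda}q^{ic(\square)}\Bigr)s_\lambda .
\]
Only integer powers of $q^{1/2}$ occur in the matrix entries. These are the operators $\mathcal E$ of \cite[Section 2]{OP}. They satisfy \eqref{eq:MS}, except that $[D_{i,j},D_{-i,-j}]=-j$.

Let $e=[m_0,m_1]$ be a primitive lattice segment with weights $\tau_{m_0},\tau_{m_1}\in\bK^\times$. Let $n:\bZ^2\to\bZ$ be one of its two primitive normals. A \emph{frame} $(\alpha,\zeta)$ consists of a linear function $\alpha$ such that $(\alpha,n)$ are oriented coordinates on $\bZ^2$, and a character $\zeta:\bZ^2\to\bK^\times$ with
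\begin{equation}\label{eq:binomial}
\tau_{m_0}\zeta^{m_0}+\tau_{m_1}\zeta^{m_1}=0 .
\end{equation}
Let $F(e,n)$ be $\Lambda$ with the operators $P_m=\zeta^mD_{\alpha(m),n(m)}$. Any other frame has the form $(\alpha+fn,\zeta t^{n})$, with $f\in\bZ$ and $t\in\bK^\times$. We identify the two versions of $F(e,n)$ by the intertwiner
\begin{equation}\label{eq:frame}
s_\lambda\longmapsto t^{|\lambda|}q^{f\kappa_\lambda/2}s_\lambda .
\end{equation}

In frames $(\alpha,\zeta)$ and $(-\alpha,\zeta)$, the map
\begin{equation}\label{eq:FF}
F(e,n)\otimes F(e,-n)\longrightarrow\Sk(L)\otimes\bK,\qquad s_\lambda\otimes s_\mu\longmapsto W_{\lambda,\mu},
\end{equation}
is an isomorphism of modules. Here $L$ has meridian parallel to $e$, its skein is twisted by $\zeta$, and $W_{\lambda,\mu}$ is the basis of \cite{HM}. Indeed, by \cite{HM,MS} the meridian acts on $W_{\lambda,\mu}$ by $z\sum_{\square\in\lambda}q^{c(\square)}-z\sum_{\square\in\mu}q^{-c(\square)}$. The longitude adds a box to $\lambda$ or removes one from $\mu$, in all possible ways. Reversing either curve exchanges the roles of $\lambda$ and $\mu$. So \eqref{eq:FF} intertwines the four generators.

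The Hall adjoint of $D_{i,j}$ is $D_{i,-j}$, and the involution $p_k\mapsto-p_k$ conjugates $D_{i,j}$ to $-D_{-i,j}$. Hence, in the same frames, the pairing
\begin{equation}\label{eq:pairing}
(s_\lambda,s_\mu)=(-1)^{|\lambda|}\delta_{\mu,\lambda^t}
\end{equation}
is invariant, and so is the copairing $\sum(-1)^{|\lambda|}s_\lambda\otimes s_{\lambda^t}$. Since $\emptyset$ generates $\Sk(L)$, the map \eqref{eq:FF} is independent of $\alpha$ and carries the pairing to $\varepsilon$.

\subsection{The equation of a polygon}

Let $\Delta$ be a convex lattice polygon with weights $\tau_m\in\bK^\times$ at its boundary lattice points, and put $t_m=\tau_m\chi^m$. If $m_0,\dots,m_l$ are the consecutive lattice points of a side, define $c_{m_0},\dots,c_{m_l}$ by
\begin{equation}\label{eq:c}
\sum_{k=0}^l c_{m_k}\chi^{m_k}=\frac{(t_{m_0}+t_{m_1})(t_{m_1}+t_{m_2})\cdots(t_{m_{l-1}}+t_{m_l})}{t_{m_1}\cdots t_{m_{l-1}}}.
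\end{equation}
At a corner, both sides give $c_m=\tau_m$.

\begin{definition}\label{def:equation}
Choose a non-lattice point $p$ in the interior of $\Delta$. Join it to the lattice points $m\in\Delta$ by embedded paths $\gamma_m$ which run through the interior and meet only at $p$. A \emph{solution} in a $\Sk(T^2)\otimes\bK$-module $V$ is a tuple $(Z,(Z_m)_{m\in\Delta^\circ})$ of elements of $V$ for which the chain \eqref{eq:main} is zero.
\end{definition}

The choices do not matter. Moving $p$ only transports the equation. Two systems of paths are related by braid moves, each pulling one path $\gamma_m$ across the interior endpoint $m'$ of another. By \eqref{eq:cross}, such a move adds to $Z_{m'}$ the coefficient of $\gamma_m$ multiplied by $\pm z$ times a knot. This substitution is invertible and fixes $Z$.

Let
\[
M=\bigotimes_{e\subset\partial\Delta}F(e,n_e),\qquad \vac=1\otimes\cdots\otimes1,
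\]
where $e$ runs over the primitive segments of the boundary and $n_e$ is the outward normal. As $\sum n_e=0$, the central terms cancel and $M$ is a $\Sk(T^2)$-module.

\begin{theorem}\label{thm:vacuum}
Equation \eqref{eq:main} has a solution in $M$ with $Z=\vac$.
\end{theorem}

The proof uses families of series $\cH_\theta$ indexed by irrational directions $\theta$, with $\cH_\theta$ supported in $B-\bR_{\ge0}\theta$ for a bounded set $B$. Call such a family \emph{flat} if, locally in the angle,
\[
\cH_\theta=\sS_{(\theta,\theta')}\cH_{\theta'}\qquad(\theta<\theta').
\]
These products make sense because all series involved lie in translates of one strictly convex cone. In a flat family each coefficient $\cH_\theta(m)$ is a step function of $\theta$ with finitely many jumps. The one-sided limits at a primitive vector $v$ satisfy
\begin{equation}\label{eq:wall}
\cH_{v^-}=\sS_v\cH_{v^+}.
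\end{equation}

\begin{lemma}\label{lem:edge}
Let $e=[m_0,m_1]\subset\partial\Delta$ be primitive and oriented counterclockwise. Measure angles from $m_0-m_1$, so that $n_e(\theta)>0$ for $0<\theta<\pi$. There is a flat family $\cG_{e,\theta}$, $-\pi<\theta<2\pi$, with coefficients in $F(e,n_e)$, such that
\[
\cG_{e,\theta}=
\begin{cases}
t_{m_0}, & -\pi<\theta<0,\\
t_{m_0}+t_{m_1}+(\text{terms supported in } e-\bR_{>0}\theta), & 0<\theta<\pi,\\
t_{m_1}, & \pi<\theta<2\pi .
\end{cases}
\]
\end{lemma}

\begin{proof}
Change coordinates, rescale $\chi$ by $\zeta$, and divide by a monomial. We may then assume that $m_0=(1,0)$, $m_1=0$, $P_m=D_m$, $t_{m_0}=y$ and $t_{m_1}=-1$, where $y=\chi^{(1,0)}$. For $0<\theta<\pi$ set
\[
\cG_{e,\theta}=(y-1)\,\sS_{(0,\theta)}^{-1}\cdot1 .
\]
For $j>0$, the operator $P_{(i,j)}$ acts on $\Lambda\otimes1\subset\Sk(L)\otimes\bK$ as $D_{i,j}$. So Lemma \ref{lem:sector} gives
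\[
\sS_{(0,\theta)}^{-1}\cdot1=1-z\sum_{j>0}\ \sum_{i>j\cot\theta}[\beta^-_{(i,j)}]\emptyset\ \chi^{-(i,j)} .
\]
The path $\beta^-_{(i,j)}$ follows $\theta$ to just below height $j$ and then runs horizontally. By Lemma \ref{lem:solid}(2), $[\beta^-_{(i,j)}]\emptyset$ does not depend on $i$. After multiplying by $y-1$, only the terms with $i<j\cot\theta<i+1$ survive. These lie in $e-\bR_{>0}\theta$.

It remains to check flatness. On $(0,\pi)$ it holds by definition. The coefficientwise limit at $0$ is $y-1$ by definition, and the limit at $\pi$ is $y-1$ by the support property. For $v$ in the lower half-plane, $\sS_v\cdot1=1$. Finally $D_{i,0}\cdot1=1/\{i\}$ gives $\sS_{(1,0)}\cdot1=(1-y^{-1})^{-1}$ and $\sS_{(-1,0)}\cdot1=1-y$. So $y=\sS_{(1,0)}(y-1)$ and $y-1=\sS_{(-1,0)}(-1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vacuum}]
For irrational $\theta$, the segments with $n_e(\theta)>0$ form a counterclockwise arc $e_k=[m_{k-1},m_k]$, $1\le k\le l$, of the boundary. Put
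\[
\cH_\theta=\frac{\cG_{e_1,\theta}\otimes\cdots\otimes\cG_{e_l,\theta}}{t_{m_1}\cdots t_{m_{l-1}}},
\]
with $1$ in the remaining tensor factors. By the first and last cases of Lemma \ref{lem:edge}, the formula is unchanged if we extend the arc by segments which are about to enter it or have just left it. So near any direction we may use a fixed arc, and $\sS_v$ fixes $1$ in the other factors. As $\sS_\Sigma$ acts factor by factor, $\cH_\theta$ is flat on the whole circle. We claim:
\begin{itemize}
\item[($*$)] $\cH_\theta$ is supported in $\Delta-\bR_{\ge0}\theta$, and $\cH_\theta(m_k)=c_{m_k}\vac$ for $0\le k\le l$.
\end{itemize}
Let $n$ be the outward normal of a side contained in the arc. Since $n(\theta)>0$, in each factor $n$ is maximized only on terms of the binomial. Segments before the side contribute their final vertex, and segments after it their initial vertex. These cancel against the denominator, so the $n$-maximal part of $\cH_\theta$ is \eqref{eq:c} times $\vac$. Also, on the support of $\cH_\theta$ the function $\det(\theta,\cdot)$ lies between its values at $m_0$ and $m_l$. This proves ($*$).

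For a generic point $p\in\bR^2$, let $\gamma_{p,m}$ be the segment from $p$ to $m$, and define
\[
w(p)=\sum_{m\in\bZ^2}\gamma_{p,m}\,\cH_{m-p}(m),
\]
where $m-p$ stands for its direction. By ($*$), only $m$ in the convex hull of $\Delta$ and $p$ contribute. If $p$ is interior to $\Delta$, then $w(p)$ is the left side of \eqref{eq:main} with $Z=\vac$ and $Z_m=\cH_{m-p}(m)$. We must show that it is zero.

First, the chains $w(p)$ correspond under transport along any path. In a bounded region they can only change when $p$ crosses one of finitely many rational lines. Let $o+kv$, $k\ge0$, be the lattice points on one of the two half-lines issuing from the crossing point. When $p$ is to its right, they contribute $\sum_k\gamma_k^+\cH_{v^+}(o+kv)$. When $p$ is to its left, they contribute $\sum_k\gamma_k^-\cH_{v^-}(o+kv)$. These agree by \eqref{eq:line}, \eqref{eq:Sv} and \eqref{eq:wall}.

It therefore suffices to compute $\langle\delta,w(p)\rangle$ when $p$ is very close to a lattice point $o$ and $\delta$ is the segment from $o$ to $p$. The term $m=o$ gives an unknot. For primitive $v$, the points $o+jv$ contribute
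\[
\sum_{j>0}A^\pm_{jv}\,\cH_{v^\pm}(o+jv)=z^{-1}\bigl(\cH_{v^-}(o)-\cH_{v^+}(o)\bigr),
\]
where the sign records the side on which $p$ lies. Summing over $v$ adds up all the jumps of the step function $\cH_\theta(o)$ around the circle. The total is zero.
\end{proof}

\section{Toric geometry and branes}

\subsection{The toric graph}

The fan of a smooth semi-projective toric Calabi--Yau threefold $X$ is the cone over a unimodular triangulation of a convex lattice polygon $\Delta$. Interior lattice points correspond to compact toric surfaces. A K\"ahler class is given by a strictly convex piecewise linear function on the triangulation, with values $\nu_m$ at the lattice points. For $\xi\in\Hom(\bZ^2,\bR)$ put
\[
\phi(\xi)=\min_{m\in\Delta}\bigl(\nu_m+\xi(m)\bigr).
\]
The \emph{toric graph} $\Gamma$ is the corner locus of $\phi$. Let $R_m$ be the closed region where $m$ attains the minimum. The points $m$ with $\xi\in R_m$ span a cell $\Delta_\xi$ of the triangulation.

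From now on $\bK$ is the Novikov field of series $\sum a_kT^{r_k}$ with $a_k\in\Bbbk$ and real exponents $r_k\to+\infty$. Its valuation is $\val$, and $o(1)$ denotes terms of positive valuation. Fix $\tau_m\in\bC^\times T^{\nu_m}$ for all $m\in\Delta$. The K\"ahler parameter of the compact curve $C_e$ dual to an interior edge $e$ is $Q_e=\prod_m\tau_m^{D_m\cdot C_e}$, where the $D_m$ are the toric divisors. If the $\nu_m$ are linearly independent over $\bQ$, distinct curve classes receive distinct powers of $T$. By strict convexity, $c_m=\tau_m(1+o(1))$ for $m\in\partial\Delta$.

\subsection{Aganagic--Vafa branes}

An Aganagic--Vafa brane is a Lagrangian solid torus lying over a point in the interior of an edge of $\Gamma$. It is inner or outer according as that edge is bounded or not. Its torus at infinity is an orbit of the Calabi--Yau torus $T^2$, and its meridian is parallel to the dual edge of the triangulation.

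Let $\bL=(L_1,\dots,L_N)$ be branes over distinct points $\xi_1,\dots,\xi_N$, with dual edges $e_1,\dots,e_N$. For each $b$, fix a character $\zeta_b:\bZ^2\to\bC^\times T^{\bR}$ of valuation $\xi_b$ which satisfies \eqref{eq:binomial} for $e_b$. It records the position and holonomy of $L_b$. Let $\hSk(\bL)$ be the space of Novikov series with coefficients in $\Sk(L_1)\otimes\cdots\otimes\Sk(L_N)$. It is a $\Sk(T^2)$-module, on which $P_m$ acts as
\[
\sum_{b=1}^N\zeta_b^m\,P_m^{(b)}.
\]
The \emph{mirror equation} of $(X,\bL)$ is \eqref{eq:main} in this module. For one brane it is an equation in the relative skein, by Lemma \ref{lem:solid}(1). It involves only the boundary weights and the $\zeta_b$.

\begin{example}\label{ex:strip}
For a strip, $\Delta$ lies between two adjacent columns of the lattice. With $y=\chi^{(1,0)}$, $x=\chi^{(0,1)}$ and a suitable normalization, \eqref{eq:c} gives
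\[
\sum c_m\chi^m=y\prod_i(1-\alpha_ix)-\prod_j(1-\beta_jx).
\]
The straight paths to the two columns are the arcs $X_k$ and $Y_l$ of \cite{HS}, and we recover their equation. Strips do not quite exhaust the threefolds without compact surfaces: the triangle with vertices $(0,0),(2,0),(0,2)$ also has no interior lattice point.
\end{example}

\section{Skein-valued mirror curves from the topological vertex}

\subsection{Symmetry of the vertex}

With $\rho=(-\frac12,-\frac32,\dots)$, the topological vertex is
\[
C_{\mu_1\mu_2\mu_3}=q^{\kappa_{\mu_3}/2}s_{\mu_2}(q^\rho)\sum_\eta s_{\mu_1/\eta}(q^{\mu_2^t+\rho})\,s_{\mu_3^t/\eta}(q^{\mu_2+\rho}).
\]
It is cyclically symmetric \cite{AKMV,ORV}. Put $C=\sum C_{\mu_1\mu_2\mu_3}s_{\mu_1}\otimes s_{\mu_2}\otimes s_{\mu_3}$.

Consider a triangle of the triangulation. Number its sides counterclockwise by $k\in\bZ/3$, and let $n_k$ be the inward normals, so that $n_1+n_2+n_3=0$. Let $\psi$ be the character for which $\tau_m\psi^m$ takes the same value at the three vertices. Its valuation is the dual vertex of $\Gamma$. Regard $C$ as an infinite tensor in the Fock modules of the three sides, with normals $n_k$ and frames $(-n_{k+1},(-1)^{n_{k+2}}\psi)$. The following is known \cite{AFS,DP}; we recall the argument of \cite{ELS} to fix the signs.

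\begin{proposition}\label{prop:vertex}
$P_mC=0$ for all $m\neq0$.
\end{proposition}

\begin{proof}
Writing $n_k$ for $n_k(m)$, we must show that $\sum_k(-1)^{n_{k+2}}D^{(k)}_{-n_{k+1},n_k}C=0$. Fix $\mu_2$, and undo the transposition and the operator $q^{\kappa/2}$ in the third factor. By the Cauchy identity, the sum over $\mu_1,\mu_3$ becomes a multiple of
\[
\exp\sum_{j>0}\frac1j\Bigl(p_j(q^{\mu_2^t+\rho})\,p_j^{(1)}+p_j(q^{\mu_2+\rho})\,p_j^{(3)}+p_j^{(1)}p_j^{(3)}\Bigr).
\]
The eigenvalues of $D_{1,0}$ and $-D_{-1,0}$ on $s_\mu$ are $p_1(q^{\mu+\rho})$ and $p_1(q^{\mu^t+\rho})$. So differentiating in $p_1^{(1)}$ and in $p_1^{(3)}$ gives
\[
D^{(1)}_{0,-1}C=\bigl(-D^{(2)}_{-1,0}+D^{(3)}_{1,1}\bigr)C,\qquad
D^{(3)}_{-1,-1}C=\bigl(D^{(2)}_{1,0}+D^{(1)}_{0,1}\bigr)C .
\]
These are the cases $(n_1,n_2,n_3)=\pm(-1,0,1)$. Their cyclic permutations also hold, and together they generate all cases under commutators.
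\end{proof}

\subsection{Gluing}

The primitive tangent vectors to the edge of $\Gamma$ dual to $e$ are the normals $\pm n$ of $e$. We picture $F(e,n)$ as travelling along this edge in the direction $n$.

Place $C$ at each vertex of $\Gamma$, so that its factors leave along the three edges. Place the copairing on each segment between consecutive branes on an edge. Let the factors of $M$ enter from infinity along the legs. Each factor now meets either an opposite factor or a brane. Contract opposite factors by the pairing. At $L_b$, identify the two arriving factors with $\Sk(L_b)$ by \eqref{eq:FF}, in a frame with character $\zeta_b$.

By \eqref{eq:frame}, a partition $\lambda$ on a bounded segment of lattice length $\ell$ receives a weight of valuation $\ell|\lambda|$. So the sums converge, and define a $\bK$-linear map
\[
\Phi_\bL:M\longrightarrow\hSk(\bL).
\]
The \emph{vertex partition function} is $Z_{X,\bL}=\Phi_\bL(\vac)=\emptyset+o(1)$.

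This is the gluing rule of \cite{AKMV}, up to the convention for the sign of the holonomies. Indeed, take adjacent triangles with vertices $(0,0),(1,0),(1,1)$ and $(0,0),(k,-1),(1,0)$. The curve $C_e$ of their common edge has normal bundle $\mathcal O(k-1)\oplus\mathcal O(-k-1)$. In coordinates $m=(i,j)$, the two frames on $e$ are $(i,\zeta)$ and $(-i-kj,\ \zeta\cdot((-1)^kQ_e)^j)$. So \eqref{eq:frame} and \eqref{eq:pairing} give the usual edge weight $((-1)^{k+1}Q_e)^{|\lambda|}q^{k\kappa_\lambda/2}$.

Since $\varepsilon$ is the pairing, applying it to the factor $\Sk(L_b)$ erases that brane:
\begin{equation}\label{eq:erase}
\varepsilon_b\circ\Phi_\bL=\Phi_{\bL\setminus L_b}.
\end{equation}
With no branes left, we obtain the closed partition function of $X$.

\begin{theorem}\label{thm:existence}
For every smooth semi-projective toric Calabi--Yau threefold $X$ and every collection $\bL$ of Aganagic--Vafa branes, the mirror equation has a solution with $Z=Z_{X,\bL}$.
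\end{theorem}

\begin{proof}
The vertex, the pairing and the copairing are invariant. Each $P_m$ changes the size of a partition by a bounded amount, so this invariance can be applied term by term in the convergent sums. Hence $\Phi_\bL$ is a map of $\Sk(T^2)$-modules. Apply it to the solution of Theorem \ref{thm:vacuum}.
\end{proof}

We call the image of that solution under $\Phi_\bL$ the \emph{vertex solution}.

\begin{example}
Suppose $0$ is the only interior lattice point. Take $p$ near $0$, use straight paths, and close up along the segment from $0$ to $p$. The auxiliary term acquires an unknot and disappears. Thus, for any branes in a local toric surface,
\[
\sum_{m\in\partial\Delta}c_mP_m\cdot Z_{X,\bL}=0 .
\]
For local $\bP^2$ the operator is $P_{(1,0)}+P_{(0,1)}+QP_{(-1,-1)}$. Its terms are the boundaries of the three disks at infinity found in \cite[Section 4.5]{HS}.
\end{example}

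\section{Solving the mirror equation}

The mirror equation couples all the branes. We will separate it into one equation for each brane, and then examine the terms of lowest valuation.

\subsection{A factorization lemma}

Let $V$ be a module. For $m=(i,j)$ we call $i=i(m)$ its \emph{column}. \emph{Gap $i$} is the open strip between columns $i$ and $i+1$. An \emph{array} is a series $\sum a(m)\chi^m$ with coefficients in $V$ which vanishes in all columns sufficiently far to the right. It is \emph{bounded above}, \emph{bounded below} or \emph{finite} if its support in each column is. A \emph{cut} $h$ is a choice of height $h_i\notin\bZ$ in each column. It splits an array as $a_{>h}+a_{<h}$.

Let $\gamma^h_{i,m}$ be the path which goes from gap $i$ to the gap just left of $m$, crossing the intervening columns at the heights $h$, and then goes to $m$. For a lattice point $o$, let $\delta_o$ go from $o$ into the gap on its right. For a finite array $u$, define a chain in each gap, and an array, by
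\[
w_i^h(u)=\sum_{i(m)>i}\gamma^h_{i,m}u(m),\qquad (\sK_hu)(o)=\langle\delta_o,w^h_{i(o)}(u)\rangle .
\]
Write $[o,m]$ for the knot $[\delta_o\gamma^h_{i(o),m}]$, which has homology class $m-o$. If $u$ vanishes in negative columns and $w^h_{-1}(u)=0$, then transporting this relation to gap $i(o)$ gives
\begin{equation}\label{eq:twosums}
(\sK_hu)(o)=\sum_{i(m)>i(o)}[o,m]\,u(m)=-\sum_{i(m)\le i(o)}[o,m]\,u(m).
\end{equation}
Note that $[o,o]=0$ if $h$ passes just below $o$.

Fix an irrational direction $\theta\in(-\frac\pi2,\frac\pi2)$, and put $\sS^+=\sS_{(\theta,\pi/2)}$ and $\sS^-=\sS_{(-\pi/2,\theta)}^{-1}$.

\begin{lemma}\label{lem:WH}
Let $a^+$ be bounded above and $a^-$ bounded below, and put $u_h=a^+_{>h}+a^-_{<h}$. The following are equivalent:
\begin{enumerate}
\item $a^--a^+=z\sK_hu_h$ for one cut $h$;
\item the same holds for every cut;
\item $\sS^+a^+=\sS^-a^-$.
\end{enumerate}
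\end{lemma}

\begin{proof}
We use descending induction on the column. Suppose all three statements hold in the columns to the right of column $i$. Raise $h$ past a lattice point $m$ in one of these columns. This adds $(a^--a^+)(m)$ to $u_h(m)$. It also moves the paths crossing that column from the right of $m$ to its left, which by \eqref{eq:cross} subtracts $z\gamma^h_{i,m}(\sK_hu_h)(m)$ from $w^h_i(u_h)$. The two changes cancel, so $w_i^h(u_h)$ is independent of $h$.

Hence the equation in (1) at a point $o$ of column $i$ is independent of $h$. Take for $h$, to the right of $o$, the line through $o$ of direction $\theta$. By Lemma \ref{lem:sector},
\[
(\sS^+a^+)(o)=a^+(o)+z(\sK_ha^+_{>h})(o),\qquad
(\sS^-a^-)(o)=a^-(o)-z(\sK_ha^-_{<h})(o).
\]
So this equation is (3) at $o$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:uniqueness}
The solutions $(Z,(Z_m))$ of the mirror equation of $(X,\bL)$ form a one-dimensional $\bK$-vector space if and only if every cycle of $\Gamma$ carries a brane. In that case every solution has $Z\in\bK\cdot Z_{X,\bL}$.
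\end{theorem}

\begin{proof}
Choose oriented coordinates in which no edge of the triangulation is vertical, and in which $r(\xi)=\xi(0,1)$ takes distinct values at the branes and the vertices of $\Gamma$. This excludes finitely many choices of the vertical direction. Translate $\Delta$ so that it occupies columns $0,\dots,I$. It meets each of the two extreme columns in a single corner.

Number the branes so that $r_b=r(\xi_b)$ increases, and put $r_0=-\infty$ and $r_{N+1}=+\infty$. The lines $r=r_b$ divide the plane of $\Gamma$ into bands
\[
\Pi_b=\{\xi: r_b\le r(\xi)\le r_{b+1}\},\qquad 0\le b\le N.
\]
Fix a nonzero solution. Steps 1--5 make no assumption on the cycles.

\smallskip
\emph{Step 1: two arrays.}
Take a cut $h$ which passes just below the corner in column $0$, and through the interior of $\Delta$ in columns $1,\dots,I-1$. The $\gamma^h_{0,m}$ form a system of paths as in Definition \ref{def:equation}. So the solution becomes a nonzero array $u$ supported in $\Delta$, with $u(m)=c_mZ$ on the boundary and $w^h_{-1}(u)=0$. Put
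\[
E^+=u-z(\sK_hu)_{<h},\qquad E^-=u+z(\sK_hu)_{>h}.
\]
By \eqref{eq:twosums}, both are supported in columns $0,\dots,I$. The array $E^+$ vanishes above the upper boundary of $\Delta$ and equals $c_mZ$ on it. The array $E^-$ vanishes below the lower boundary and equals $c_mZ$ on it. By Lemma \ref{lem:WH},
\[
H:=\sS^+E^+=\sS^-E^- .
\]
This array is bounded above and below, so it is finite.

\smallskip
\emph{Step 2: one array for each band.}
We have $\sS^\pm=\prod_b\sS_b^\pm$, where $\sS_b^\pm$ acts through $L_b$ alone. Factors with different $b$ commute. The coefficient of $\chi^{-m}$ in $(\sS_b^\pm)^{-1}$ is $\zeta_b^m$ times an operator defined over $\Bbbk$.

Say that $a$ \emph{converges at $r$} if $\val a(i,j)+jr\to\infty$ as $|j|\to\infty$, for each $i$. Then $(\sS_b^+)^{-1}$ converges for $r<r_b$, and $(\sS_b^-)^{-1}$ converges for $r>r_b$. So
\[
E_b=\prod_{b'\le b}(\sS^-_{b'})^{-1}\prod_{b'>b}(\sS^+_{b'})^{-1}H,\qquad
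H_b=\prod_{b'<b}(\sS^-_{b'})^{-1}\prod_{b'>b}(\sS^+_{b'})^{-1}H
\]
are defined, and converge on $(r_b,r_{b+1})$ and $(r_{b-1},r_{b+1})$ respectively. We have $E_0=E^+$, $E_N=E^-$, and
\[
E_{b-1}=(\sS_b^+)^{-1}H_b,\qquad E_b=(\sS_b^-)^{-1}H_b .
\]

Multiply the entry at $m$ of these three arrays by $\zeta_b^m$. This removes the twist from $\sS_b^\pm$, so we may treat each power of $T$ separately. Since $H_b$ converges at $r_b$, the coefficient of each power of $T$ is a finite array, and the exponents occurring in a column form a discrete set bounded below. The corresponding coefficients of $E_{b-1}$ and $E_b$ are bounded above and below respectively, and their exponents have the same property. Lemma \ref{lem:WH}, for the action on $L_b$ alone, gives for every cut
\begin{equation}\label{eq:jump}
E_b-E_{b-1}=z\sK_h^{(b)}u_b,\qquad u_b=(E_{b-1})_{>h}+(E_b)_{<h}.
\end{equation}
The array $u_b$ converges at $r_b$.

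\smallskip
\emph{Step 3: one equation for each brane.}
We claim that every $E_b$ vanishes in negative columns, and that for every cut
\begin{equation}\label{eq:local}
w^h_{-1}(u_b)=0\qquad\text{for the action on $L_b$ alone.}
\end{equation}
Suppose $E_{b-1}$ vanishes in negative columns. Rescale as in Step 2 and fix a power of $T$. By \eqref{eq:jump}, the closure of $w^h_{-1}(u_b)$ along $\delta_{(-1,j)}$ is $z^{-1}E_b(-1,j)$, which vanishes for $j\ll0$. The meridian of $L_b$ is not vertical, and our module is a direct sum of copies of $\Sk(L_b)$. So Lemma \ref{lem:solid}(1) gives \eqref{eq:local}. Then \eqref{eq:jump} shows in turn that $E_b$ vanishes in columns $-1,-2,\dots$. The claim follows by induction on $b$.

\smallskip
\emph{Step 4: normalization.}
Define the \emph{excess} of an entry $a(m)$ at $\xi$ to be
\[
\val a(m)+\xi(m)-\phi(\xi).
\]
For a nonzero entry of $E_b$, this function of $\xi$ is bounded below on $\Pi_b$. Indeed, $m=m'+(0,t)$ for a real point $m'\in\Delta$, with $t\le0$ if $b=0$ and $t\ge0$ if $b=N$. Both $\xi(m')-\phi(\xi)$ and $t\,r(\xi)$ are bounded below on $\Pi_b$.

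The excess is affine on each polyhedron $R_{m'}\cap\Pi_b$, so its minimum is attained at one of their finitely many vertices. At each such vertex, the minimum over all entries is attained, by Step 2. After multiplying the solution by a power of $T$, we may therefore assume:
\begin{quote}
for all $b$, every entry of $E_b$ has excess $\ge0$ on $\Pi_b$, and equality occurs for some $b$, some entry and some point.
\end{quote}
If $R_m$ meets $\Pi_b$, it follows that $E_b(m)=\tau_m(f_{b,m}+o(1))$ for some $f_{b,m}\in\Sk(L_1)\otimes\dots\otimes\Sk(L_N)$, possibly zero.

\smallskip
\emph{Step 5: leading terms.}
We show:
\begin{enumerate}
\item[(a)] some $f_{b,m}$ is nonzero;
\item[(b)] $f_m:=f_{b,m}$ is independent of $b$;
\item[(c)] if $e_b=[m_0,m_1]$, then $f_{m_0}=f_{m_1}$, and this element has the empty link in the factor $\Sk(L_b)$.
\end{enumerate}
For small $\eta$ we have $\phi(\xi+\eta)=\phi(\xi)+\min_{\Delta_\xi}\eta$. So if $E_b(m)$ has excess zero at $\xi\in\Pi_b$, then $\eta(m)\ge\min_{\Delta_\xi}\eta$ for every direction $\eta$ pointing from $\xi$ into $\Pi_b$. If $\xi$ is interior to $\Pi_b$, this forces $m\in\Delta_\xi$, and then $f_{b,m}\neq0$.

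Now let $\xi$ be any point of the line $r=r_b$. Then $\Delta_\xi$ is a point or a non-vertical edge. By the same inequality, entries of $E_{b-1}$ of excess zero at $\xi$ lie on or vertically below $\Delta_\xi$, and those of $E_b$ lie on or vertically above it. Choose $h$ to run just below $\Delta_\xi$. All entries of $u_b$ then have positive excess at $\xi$, except possibly at the vertices $m$ of $\Delta_\xi$, where $u_b(m)=E_{b-1}(m)$.

By Step 3, either sum in \eqref{eq:twosums} computes $z^{-1}(E_b-E_{b-1})(o)$. The knot $[o,m]$ acts as $\zeta_b^{m-o}$ times an operator defined over $\Bbbk$. So the term indexed by $m$, viewed as an entry at $o$, has excess at least that of $u_b(m)$ plus
\[
(\xi_b-\xi)(m-o)=t\cdot\bigl(i(m)-i(o)\bigr),\qquad t=(\xi_b-\xi)(1,0).
\]
Use the first sum if $t\ge0$ and the second if $t<0$. The added quantity is then nonnegative.

It follows that if all entries of $u_b$ have positive excess at $\xi$, so do those of $E_b-E_{b-1}$, and hence those of $E_{b-1}$ and $E_b$. Thus if equality in Step 4 occurs at $\xi$, then $f_{b-1,m}\neq0$ for a vertex $m$ of $\Delta_\xi$. This completes the proof of (a).

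If the line $r=r_b$ meets $R_m$, it meets its interior. Take $\xi$ there, and $o=m$. The only term which could have excess zero is $[m,m]u_b(m)$, and it vanishes. So $f_{b,m}=f_{b-1,m}$. Since $R_m$ is convex, (b) follows.

Finally take $\xi=\xi_b$, and transport \eqref{eq:local} along the cut to the midpoint of $e_b$. After the rescaling of Step 2, its part of valuation $\phi(\xi_b)$ is
\[
\tau_{m_0}\zeta_b^{m_0}\,\gamma_0f_{m_0}+\tau_{m_1}\zeta_b^{m_1}\,\gamma_1f_{m_1}=0,
\]
where $\gamma_0,\gamma_1$ are the halves of $e_b$. By \eqref{eq:binomial} and Lemma \ref{lem:solid}(2), this gives (c).

\smallskip
\emph{Step 6: conclusion.}
The region $R_m$ meets $\Pi_0$ if $m$ is on the upper boundary, and meets $\Pi_N$ if $m$ is on the lower boundary. By Step 1 and $c_m=\tau_m(1+o(1))$, we get $Z=f+o(1)$, with $f_m=f$ for all $m\in\partial\Delta$.

Suppose every cycle of $\Gamma$ carries a brane. By planar duality, every interior lattice point is joined to the boundary by a sequence of edges $e_b$. By (c), $f_m=f$ for all $m$, and $f$ is a multiple of the empty link. By (a), $f\neq0$. So the $\bK$-linear functional taking a solution to the coefficient of $W_{\emptyset,\emptyset}^{\otimes N}$ in $Z$ is injective. With Theorem \ref{thm:existence}, the space of solutions has dimension one.

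\smallskip
\emph{Step 7: the converse.}
Write $\varepsilon=\varepsilon_1\cdots\varepsilon_N$. We claim that the vertex solution always satisfies
\begin{equation}\label{eq:moduli}
\varepsilon(Z_m)=\tau_m(1+o(1))\qquad(m\in\Delta^\circ).
\end{equation}
By \eqref{eq:erase} the left side does not depend on $\bL$, so we may assume that every cycle carries a brane. Since $Z_{X,\bL}=\emptyset+o(1)$, Step 6 shows that no rescaling was needed in Step 4, and that $f_m=\emptyset$ for all $m$. As $\varepsilon$ kills nonempty links, $\varepsilon E_b(m)=\varepsilon u(m)=\varepsilon Z_m$. This proves \eqref{eq:moduli}.

Suppose now that some cycle carries no brane. Double $\tau_m$ for all the regions $R_m$ enclosed by that cycle. These $m$ are interior, and each $e_b$ has both ends or neither among them. So the $c_m$ are unchanged, the $\zeta_b$ still satisfy \eqref{eq:binomial}, and the mirror equation is the same. The two vertex solutions both have $\varepsilon Z=1+o(1)$, so by \eqref{eq:moduli} they are not proportional.
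\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:all}
Suppose every bounded edge of $\Gamma$ carries a brane of $\bL$. The mirror equation has exactly one solution in which $W_{\emptyset,\emptyset}^{\otimes N}$ has coefficient $1$ in $Z$. Applying the maps $\varepsilon_b$ to this $Z$ gives the vertex partition function of every subcollection of $\bL$, and the closed partition function of $X$.
\end{corollary}

\begin{proof}
Every bounded segment in the gluing rule ends on a brane, so the coefficient of $W_{\emptyset,\emptyset}^{\otimes N}$ in $Z_{X,\bL}$ is $1$. Apply Theorem \ref{thm:uniqueness} and \eqref{eq:erase}.
\end{proof}

For a single brane, Theorem \ref{thm:uniqueness} reads as follows.

\begin{corollary}\label{cor:one}
The mirror equation of $(X,L)$ has a unique solution up to scale in exactly two cases: when $X$ contains no compact toric surface, and when $X$ contains exactly one and $L$ meets it. \qed
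\end{corollary}

For example, one inner brane suffices for local $\bP^2$. For a strip, the corollary applies on every leg. By \cite[Theorem 4.6 and Corollary 4.8]{HS}, the skein-valued holomorphic curve count for their brane $L'$ on a side leg satisfies the equation of Example \ref{ex:strip}, with areas and holonomy recorded by $\zeta$. Given that result, the count agrees with the topological vertex up to a scalar, as they proved for the end leg.

\begin{remark}
By \eqref{eq:moduli}, the Laurent polynomial
\[
\sum_{m\in\partial\Delta}c_m\chi^m+\sum_{m\in\Delta^\circ}\frac{\varepsilon Z_m}{\varepsilon Z}\chi^m
\]
attached to the vertex solution has Newton polygon $\Delta$ and tropicalization $\Gamma$. In this sense the $Z_m$ replace the interior moduli of the mirror curve. The discussion in \cite[Section 4.5]{HS} suggests that they count curves asymptotic to index zero Reeb orbits. We have not proved this interpretation.
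\end{remark}

\end{document}
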